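# Groups in transseries and in Frobenius valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every group interpretable in the differential field of transseries has a definable subgroup of full dimension which is definably isomorphic to an open subgroup of a differential algebraic group. The same holds, with difference algebraic groups, in the theory $\mathrm{VFA}_0$ of the nonstandard Frobenius on algebraically closed valued fields. For the Witt vectors with their Frobenius, we obtain a local version up to kernels of dimension zero.

Every infinite field interpretable in $\mathrm{VFA}_0$ is definably isomorphic to the valued field, to the residue field, or to the fixed field of a power of the automorphism.

## Introduction

A rational operation on an algebraic variety which is generically associative and invertible comes from an algebraic group. This theorem of Weil [23] explains why the groups definable in an algebraically closed field are the familiar ones. Hrushovski's *group configuration* [12] shows that a suitable pattern of algebraic dependences already suffices. Hrushovski and Pillay [14] deduced that a group definable in the real or the $p$-adic field is locally isomorphic to an algebraic group.

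Similar results hold for fields with an operator. A group definable in a differentially closed field embeds in an algebraic group, by Pillay [18]. Kowalski and Pillay [16] proved this for a generic automorphism, up to finite index and finite kernel. There are versions for generic derivations [19] and, for groups with definable generics, in separably closed valued fields [20]. In these theories, definable functions are algebraic in their arguments and in the images of the arguments under the operators.

This fails once the operator interacts with a valuation. In the differential field $\mathbb T$ of transseries, whose model theory is due to Aschenbrenner, van den Dries and van der Hoeven [1], the exponential of an infinitesimal $a$ is definable: it is the only solution of $y'=a'y$ infinitely close to $1$. See [3] for definable closure in this theory. In $\mathrm{VFA}_0$, the limit theory of the Frobenius on algebraically closed valued fields studied by Hrushovski and by Azgın [4, 8], the equation $y-\sigma(y)=a$ likewise has a unique infinitesimal solution. A definable group law may therefore be transcendental. To our knowledge, no analogue of the Hrushovski–Pillay theorem was known in either structure.

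We prove such an analogue for all interpretable groups, with no assumption on generic types (Theorem 3.2 and Corollary 3.3). The main step turns a configuration for differential or transformal dependence into a group of birational maps. We adapt the classical proof of the group configuration theorem [12], [17, Chapter 5], replacing finite sets of conjugates by fields of definition. In stable theories, configurations for the closure operator of a regular type also go back to Hrushovski. Like Blossier and Martin-Pizarro in their study of *belles paires* [6], we pass from imaginaries to real tuples and build a group from infinite tuples in the stable reduct, over a base which absorbs the small part of the structure. The passage from generic points to a local isomorphism is modelled on [14].

Hrushovski and Rideau-Kikuchi [15] classified the fields interpretable in algebraically closed valued fields, and Halevi, Hasson and Peterzil [9] treated several other dp-minimal valued fields. In the last section, we use the former result to classify the fields interpretable in $\mathrm{VFA}_0$ (Theorem 4.7).

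## 1. Preliminaries

Let $K$ be a nontrivially valued field of characteristic zero, possibly with extra structure. It carries an operator $\delta$, which is either a continuous derivation or an automorphism of the valued field. Until Corollary 3.3, we take $K$ sufficiently saturated and homogeneous. *Definable* allows parameters and imaginary sorts, and tuples from $K$ are called *real*. A *box* is a finite product of balls $\{x: v(x-s)>v(r)\}$ with $r\neq0$.

For a real tuple $a$, write $\bar a$ for the tuple of its iterates $\delta^i a$. Here $i\in\mathbb N$ for a derivation and $i\in\mathbb Z$ for an automorphism. A *$\delta$-polynomial* in $x$ is a polynomial in $\bar x$. A *$\delta$-field* $E$ is a field closed under these iterates, and $E\langle a\rangle=E(\bar a)$.

Zero sets of $\delta$-polynomials define the *Kolchin topology*, which is noetherian by the Ritt–Raudenbush theorems. Let $V(a/E)$ be the set of common zeros of the $\delta$-polynomials over $E$ which vanish at $a$.

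For $A\subseteq K$, let $\operatorname{cl}(A)$ be the set of elements $b\in K$ satisfying a nonzero $\delta$-polynomial over the $\delta$-field $E$ generated by $A$. Equivalently, $E\langle b\rangle$ has finite transcendence degree over $E$. This is a pregeometry, whose closed sets are relatively algebraically closed $\delta$-subfields. We denote its rank by $\dim$, and call its independent tuples *free*.

**Definition 1.1.** The structure $K$ is *stratified* if the following hold.

- **(S1)** No nonzero $\delta$-polynomial in one variable vanishes on a ball.
- **(S2)** For each formula $\varphi(x)$ without parameters, there are $\delta$-polynomials $P_1,\dots,P_r$ over $\mathbb Z$ such that the truth value of $\varphi$ is locally constant on each set $\{x: P_i(x)=0\Leftrightarrow i\in I\}$.

We also consider a strengthening of (S1).

- **(D)** The zero set of a nonzero $\delta$-polynomial in one variable is discrete.

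**Fact 1.2.** *Closed $H$-fields, such as $\mathbb T$, and models of $\mathrm{VFA}_0$ are stratified and satisfy* (D). *The field $W(\overline{\mathbb F}_p)[1/p]$ with its Frobenius is stratified, as are Scanlon's existentially closed valued differential fields.*

Indeed, closed $H$-fields eliminate quantifiers after adding the relations $a\in\Lambda b$ and $a\in\Omega b$ to the language of ordered valued differential rings, where $\Lambda$ and $\Omega$ are clopen sets. This gives (S2), and (D) is in [2, Section 4].

In the other examples, every formula is equivalent to a condition on the valuations and angular components (of higher order for the Witt vectors) of finitely many $\delta$-polynomials [5], [8, Section 2], [22]. These data are locally constant away from zero, which gives (S2). Property (S1) is standard. In $\mathrm{VFA}_0$, property (D) holds because a nonzero difference polynomial of bounded complexity becomes a nonzero polynomial when $\sigma(x)=x^p$ with $p$ large.

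From now on $K$ is stratified. By (S1) and saturation, every box contains a tuple which is free over a given small set. A ball does not change when $s$ and $r$ move slightly. Hence *any finitely many balls can be defined by a tuple which is free over a given small set*.

**Lemma 1.3.** *Let $k$ be a small $\delta$-subfield, and let $X\subseteq K^n$ be definable over $k$ and finitely many balls. If $a\in X$, then $X$ contains a neighbourhood of $a$ in $V(a/k)$.*

*Proof.* The set $X$ is defined by a formula $\varphi(x,m)$ with $m$ in $k\langle t\rangle$, where $t$ is free over $k\langle a\rangle$. Clearing denominators and expanding in $\bar t$ shows that $V(a/k\langle t\rangle)=V(a/k)$. Take the $P_i$ given by (S2). Those $P_i(x,m)$ which vanish at $a$ vanish on $V(a/k)$, and the others have no zero near $a$. So $\varphi(x,m)$ has constant truth value near $a$ in $V(a/k)$. ∎

In particular, $\operatorname{dcl}(A)\cap K\subseteq\operatorname{cl}(A)$ for real $A$.

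**Lemma 1.4.** *For every imaginary $e$, there are a finite real tuple $c(e)\in\operatorname{dcl}(e)$ and a box $B$ such that $e\in\operatorname{dcl}(c(e),B)$.*

*Proof.* Write $e$ as a class $X\subseteq K^n$ of a $\emptyset$-definable equivalence relation. Let $Z$ be the Kolchin closure of $X$, and let $Z_1$ be an irreducible component of $Z$. Choose a small $\delta$-field $k$ containing parameters for $X$ and equations for all components of $Z$.

Since $X\cap Z_1$ is Kolchin dense in $Z_1$, saturation gives $a\in X$ with $V(a/k)=Z_1$. This point lies on no other component. By Lemma 1.3, there is a box $B$ with $\emptyset\neq Z\cap B\subseteq X$.

The smallest field of definition of the vanishing ideal of $Z$ is contained in $\operatorname{dcl}(e)$. Let $c(e)$ list the coefficients of finitely many equations for $Z$ over that field. Then $X$ is the class of any point of $Z\cap B$. ∎

For a small set $A$ of imaginaries, put
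$$k_A=\operatorname{dcl}(A)\cap K\quad\text{and}\quad\operatorname{cl}(A)=\operatorname{cl}(k_A).$$
Every $r\in k_A$ is definable over finitely many $c(e)$, with $e\in A$, and a tuple which is free over these and $r$. By exchange,
$$\operatorname{cl}(A)=\operatorname{cl}(\{c(e):e\in A\}).$$
Thus $\dim(e/A):=\dim(c(e)/\operatorname{cl}(A))$ is additive and invariant under interdefinability. Adding balls, or elements of $\operatorname{cl}(A)$, to $A$ does not change $\operatorname{cl}(A)$.

**Remark 1.5.** By Lemma 1.4, Lemma 1.3 applies to every $A$-definable set, with $k=k_A$.

It follows that for $A\subseteq A'$ and any $e$, there is $e'\equiv_A e$ with $\dim(e'/A')=\dim(e/A)$. Indeed, take a basis $c_0$ of $c(e)$ over $k_A$. Every $A$-definable set containing $c_0$ has nonempty interior, so $\operatorname{tp}(c_0/A)$ has a realisation which is free over $k_{A'}$.

For $X$ type-definable over $A$, the number $\dim X=\max_{e\in X}\dim(e/A)$ is therefore independent of $A$. For definable $X$, it is the largest $d$ such that the image of some definable map $X\to K^d$ has nonempty interior. On definable subsets of $\mathbb T^n$, it is the dimension of [2].

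## 2. Group configurations in $\delta$-fields

For a finite real tuple $a$ and a $\delta$-field $F$, let $\operatorname{Cb}(a/F)$ be the smallest field of definition of the ideal of $\bar a$ over $F$. It is countable. A subfield $F_0\subseteq F$ contains it if and only if $F_0(\bar a)$ and $F$ are linearly disjoint over $F_0$. The fields in the next three lemmas need not be small.

**Lemma 2.1.** *Let $E\subseteq F$ be $\delta$-subfields of $K$. If $\dim(a/F)=\dim(a/E)$, then $\operatorname{Cb}(a/F)\subseteq\operatorname{cl}(E)$.*

*Proof.* Extend $\delta$ to an algebraic closure of $K$. Let $\tilde F$ be the algebraic closure of $F$ there, and put $D=\operatorname{Cb}(a/\tilde F)$.

Take countably many copies $\tilde F\langle a_i\rangle$ of $\tilde F\langle a\rangle$. The fraction field of their tensor product over $\tilde F$ is a $\delta$-field. The $\bar a_i$ form a Morley sequence in the sense of algebraically closed fields, so $D$ lies in the field they generate. Moreover,
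$$\dim(a_1,\dots,a_n/\tilde F)=n\dim(a/E)\geq\dim(a_1,\dots,a_n/E).$$
By additivity, every element of $\tilde F\cap E\langle a_1,\dots,a_n\rangle$ has dimension zero over $E$. So this holds for every element of $D$.

The locus over $F$ of a finite part of $\bar a$ is the union of the Galois conjugates of its locus over $\tilde F$. Hence each $s\in\operatorname{Cb}(a/F)$ lies in the field generated by the $\operatorname{Gal}(\tilde F/F)$-conjugates of some finite tuple $w$ from $D$.

Let $N$ be the compositum of all conjugates of $E\langle w\rangle$. It is a $\delta$-field, because a derivation commutes with the Galois group and an automorphism normalises it. The field $E\langle w\rangle$ is algebraic over $E(w')$ for some finite tuple $w'$ from $\tilde F$, and $w'$ has finitely many conjugates. So $N$ has finite transcendence degree over $E$. As $s\in N$, we get $s\in\operatorname{cl}(E)$. ∎

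Call $a$ *pure* over a $\delta$-field $k$ if $\operatorname{Cb}(a/\operatorname{cl}(k))\subseteq k$. Purity is preserved by automorphisms over $k$. Any finite tuple becomes pure over $k_A$ once countably many elements of $\operatorname{cl}(A)$ are added to $A$.

**Lemma 2.2.** *Suppose that $a$ is pure over $k$. Then $k\langle a\rangle$ is a regular extension of $k$. It is linearly disjoint over $k$ from every $\delta$-subfield $F\supseteq k$ with $\dim(a/F)=\dim(a/k)$.*

*Proof.* The fields $k\langle a\rangle$ and $\operatorname{cl}(k)$ are linearly disjoint over $k$. In particular, $k$ is algebraically closed in $k\langle a\rangle$. By Lemma 2.1, the fields $\operatorname{cl}(k)\langle a\rangle$ and $\operatorname{cl}(F)$ are linearly disjoint over $\operatorname{cl}(k)$. Conclude by transitivity. ∎

**Lemma 2.3.** *Let $E_1,E_2$ be $\delta$-subfields, let $y$ be a finite tuple from $P=\operatorname{cl}(E_1)\cap\operatorname{cl}(E_2)$, and put $Y=\operatorname{Cb}(y/E_1E_2)$. Then $Y\subseteq P\cap E_1E_2$ and $y\in\operatorname{cl}(Y)$.*

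*Proof.* The tuple $y$ has dimension zero over $E_1$, over $E_2$ and over $E_1E_2$. Lemma 2.1, applied twice, gives $Y\subseteq P$. Each coordinate of $y$ satisfies a nonzero $\delta$-polynomial over $E_1E_2$, and hence one over $Y$. ∎

Fix a group $G$ of dimension $d$, interpretable over $A_0$. Elements $g_1,\dots,g_n$ of $G$ are *independent generics* over $A\supseteq A_0$ if $\dim(g_1,\dots,g_n/A)=nd$. The same is then true of any $n$ elements of $G$ interdefinable with them over $A$. When the base $A$ is understood, we write $[x]$ for $\operatorname{cl}(A,x)$ and $[x][y]$ for the compositum.

**Lemma 2.4.** *There are $A\supseteq A_0$, independent generics $g,h$ over $A$, and finite real tuples $b,y,z$, each pure over $k=k_A$, such that*
$$[b]=[g],\qquad[y]=[h],\qquad[z]=[gh],\qquad k\langle b,y\rangle=k\langle b,z\rangle.$$

*Proof.* Take independent generics $g,h,u,w$ over $A_0$, and let $s\in\{g,u\}$. Over $A_0$, the fields $[s,h]$ and $[sw,w^{-1}h]$ each have dimension $2d$, and their union has dimension $3d$. Their intersection is therefore $[sh]$. Apply Lemma 2.3 to $[s][h]$ and $[sw][w^{-1}h]$. We obtain a finite tuple
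$$z_s\in[s][h][sw][w^{-1}h]\quad\text{with}\quad[z_s]=[sh].$$

Now add $w$ to the base, and let $C$ be the closure of the new base. Then $z_s\in[s][h]$. So there are finite tuples $b_s$ and $y_0$ such that, for both values of $s$,
$$[b_s]=[s],\qquad[y_0]=[h],\qquad z_s\in C\langle b_s,y_0\rangle.$$
Put $E_s=C\langle b_s,z_s\rangle$. Its closure is $[s,h]$, and counting dimensions gives $\operatorname{cl}(E_g)\cap\operatorname{cl}(E_u)=[h]$. Let $E=E_gE_u$ and $Y=\operatorname{Cb}(y_0/E)$. By Lemma 2.3, we have $Y\subseteq[h]$ and $y_0\in\operatorname{cl}(Y)$.

Write $b=(b_g,b_u)$ and $z=(z_g,z_u)$, and let $F_0=C\langle b\rangle Y\subseteq E$. The field $E$ is contained in $F_0(\bar y_0)$ and is linearly disjoint from it over $F_0$. Hence $E=F_0$. Thus some finite tuple $y$ from $Y$ satisfies $[y]=[h]$ and $C\langle b,y\rangle=C\langle b,z\rangle$.

Next add $gu^{-1}$ to the base. The elements $g,h$ remain independent generics, while $u$ becomes interdefinable with $g$, and $uh$ with $gh$. So $[b]=[g]$ and $[z]=[gh]$. Finally, add countably many elements of the closure of the base, so that the equality of fields holds over $k$ and the three tuples are pure. ∎

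We now pass to the reduct. Work in a large algebraically closed field containing $K$, and let $q$ be a stationary field type over $k$ in countably many variables. The birational self-maps of $q$ form a group. Each such map $\gamma$ has a smallest field of definition $k(\gamma)\supseteq k$, namely that of its graph. So we may speak of field types and algebraic independence of such maps.

A *group chunk* is a stationary type of birational self-maps of $q$ with two properties. It is closed under inversion. Moreover, the product of two independent realisations is a realisation, independent from each factor.

The following argument is well known (compare [12, 18]). We include it because we need the group to be defined over $k$.

**Lemma 2.5.** *Let $\rho$ be a group chunk over $k$, and let $\phi$ be a finite tuple of $k$-rational functions on $\rho$. There are a connected algebraic group $H$ over $k$ and a dominant $k$-rational map $\pi:\rho\to H$ such that $\phi(\gamma)\in k(\pi(\gamma))$, and $\pi(\gamma\gamma')=\pi(\gamma)\pi(\gamma')$ for independent $\gamma,\gamma'$.*

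*Proof.* Enlarge $\phi$ so that $k(\phi(\gamma))=k(\phi(\gamma^{-1}))$. Let $\alpha,\beta,\gamma,\gamma'$ be independent realisations of $\rho$. View $\phi(\alpha\gamma\beta)$ as a rational function of $(\alpha,\beta)$. Its smallest field of definition over $k$ is a finitely generated subfield $k(\pi(\gamma))$ of $k(\gamma)$. By the choice of $\phi$, we have $k(\pi(\gamma^{-1}))=k(\pi(\gamma))$.

Since $\phi(\alpha\gamma(\gamma'\beta))\in k(\pi(\gamma),\gamma')(\alpha,\beta)$, we have $\pi(\gamma\gamma')\in k(\pi(\gamma),\gamma')$. Symmetrically, $\pi(\gamma\gamma')\in k(\gamma,\pi(\gamma'))$. Linear disjointness gives
$$\pi(\gamma\gamma')\in k(\pi(\gamma),\pi(\gamma')).$$
Using inverses, each of $\pi(\gamma)$, $\pi(\gamma')$ and $\pi(\gamma\gamma')$ is rational over the other two. We obtain an associative birational group law on the locus of $\pi(\gamma)$. By Weil's theorem [23], it is birationally equivalent over $k$ to an algebraic group $H$.

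Finally, $\eta=\alpha\gamma\beta$ is independent from $(\alpha,\beta)$, and
$$\phi(\eta)\in k(\pi(\gamma),\alpha,\beta)=k(\pi(\eta),\alpha,\beta).$$
Hence $\phi(\eta)\in k(\pi(\eta))$. ∎

**Proposition 2.6.** *There are $A\supseteq A_0$, a connected algebraic group $H$ over $k_A$, independent generics $s,t$ of $G$ over $A$, and algebraically independent generic points $s',t'\in H(K)$ over $k_A$, such that*
$$[s']=[s],\qquad[t']=[t],\qquad[s't']=[st].$$

*Proof.* Take $A,k,g,h,b,y,z$ as in Lemma 2.4, and put $n=gh$. By Lemma 2.2, the field types of $\bar b$, $\bar y$ and $\bar z$ over $k$ are stationary, and $\bar b$ is algebraically independent from each of $\bar y$ and $\bar z$. So $\bar b$ defines a birational map $f_b$ from the type $q$ of $\bar y$ to the type of $\bar z$, with $f_b(\bar y)=\bar z$.

By Remark 1.5, choose realisations $(g_i,h_i,b_i,y_i)$ of $\operatorname{tp}(g,h,b,y/A,n,z)$, for $i=1,2,3$, such that $g_1,g_2,g_3,n$ are independent generics. For $i\neq j$, put
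$$s_{ij}=g_i^{-1}g_j,\qquad\gamma_{ij}=f_{b_i}^{-1}\circ f_{b_j},\qquad F_{ij}=[g_i,g_j].$$
Then $h_i=s_{ij}h_j$, and $\gamma_{ij}$ is defined over $k\langle b_i,b_j\rangle\subseteq F_{ij}$.

We claim that
$$\operatorname{cl}(k(\gamma_{ij}))=[s_{ij}].\tag{2.1}$$
By Lemma 2.2, the tuple $\bar y_j$ is algebraically independent from $F_{ij}$ over $k$. So $(\bar y_j,\bar y_i)$ is a generic point of the graph of $\gamma_{ij}$ over $F_{ij}$, and $k(\gamma_{ij})$ is generated over $k$ by $\operatorname{Cb}(y_j,y_i/F_{ij})$. The pair $(y_j,y_i)$ has dimension $d$ both over $F_{ij}$ and over $[s_{ij}]$. Lemma 2.1 gives $k(\gamma_{ij})\subseteq[s_{ij}]$.

The same pair has dimension $2d$ over $k$ and dimension $d$ over $k(\gamma_{ij})$. Hence $k(\gamma_{ij})$ has dimension at least $d$ over $k$. This proves (2.1).

Each of $g_i$ and $g_j$ is generic over $A,s_{ij}$. By (2.1) and Lemma 2.2, the map $\gamma_{ij}$ is algebraically independent from $\bar b_i$, and also from $\bar b_j$. Lemma 2.2 shows as well that $\bar b_1,\bar b_2,\bar b_3$ are algebraically independent. Thus $\gamma_{12}$ is independent from $(\bar b_2,\bar b_3)$, and so from $\gamma_{23}$. In the same way, $\gamma_{13}=\gamma_{12}\gamma_{23}$ is independent from each factor.

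All pairs $(\bar b_i,\bar b_j)$ have the same stationary field type. So all the $\gamma_{ij}$ have the same stationary type $\rho$. Since $\gamma_{21}=\gamma_{12}^{-1}$, this type is a group chunk.

By (2.1), we may choose $\phi$ so large that $[\phi(\gamma_{ij})]=[s_{ij}]$ for all $i\neq j$. Apply Lemma 2.5, and set
$$s=s_{12},\quad t=s_{23},\quad s'=\pi(\gamma_{12}),\quad t'=\pi(\gamma_{23}).$$
The last two points are $K$-rational, because $k(\gamma_{ij})\subseteq K$. As $st=s_{13}$ and $s't'=\pi(\gamma_{13})$, the three equalities follow. ∎

## 3. Groups interpretable in stratified fields

Types in $K$ are not stationary, so we cannot use their stabilisers as in a stable theory. Infinitesimal neighbourhoods take their place.

Let $A$ be small, let $k=k_A$, and let $M\preceq K$ be a small model with $A\subseteq M^{\mathrm{eq}}$. For a tuple $a$ from $M$, let $\nu(a)$ be the intersection of $V(a/k)$ with all $M$-definable boxes containing $a$.

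**Lemma 3.1.** *Let $a$ and $b$ be finite tuples from $M$.*

1. *If a set is definable over $A$ and finitely many $M$-definable balls, and contains $a$, then it contains $\nu(a)$. In particular, all points of $\nu(a)$ realise $\operatorname{tp}(a/A)$.*
2. *The projection $\nu(a,b)\to\nu(a)$ is surjective, and $\dim\nu(a)=\dim(a/k)$.*
3. *If $k\langle a\rangle$ and $k\langle b\rangle$ are linearly disjoint over $k$, then $\nu(a,b)=\nu(a)\times\nu(b)$.*
4. *If* (D) *holds and $b\in\operatorname{cl}(k,a)$, then the projection $\nu(a,b)\to\nu(a)$ is injective.*

*Proof.* (1) By Lemmas 1.3 and 1.4, the set contains a neighbourhood of $a$ in $V(a/k)$. Both the set and $V(a/k)$ are $M$-definable, so the neighbourhood can be taken $M$-definable.

(2) For each $M$-definable box $B\ni b$, apply (1) to
$$\{x:\exists y\in B\ \ (x,y)\in V(a,b/k)\}.$$
Saturation gives surjectivity. If $a_0$ is a basis of $a$ over $k$, then $\nu(a)$ projects onto $\nu(a_0)$, which contains a box. So $\dim\nu(a)\geq\dim(a/k)$. The reverse inequality follows from (1).

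(3) The ideal of $(\bar a,\bar b)$ over $k$ is generated by the ideals of $\bar a$ and of $\bar b$.

(4) The fibre of $V(a,b/k)$ over $a$ lies in a product of discrete sets. So some $M$-definable box $B$ meets it exactly in $b$. Apply (1) to the set of $x$ for which there is at most one $y\in B$ with $(x,y)\in V(a,b/k)$. ∎

For a subgroup $S$ of a product $G\times G'$, the *kernel* is $\{x:(x,1)\in S\}$ and the *cokernel* is $\{x':(1,x')\in S\}$.

**Theorem 3.2.** *Let $G$ be a group interpretable in a stratified field $K$. There are a small model $M$, an algebraic group $H$ over $M$, and a subgroup $S\leq G\times H(K)$, type-definable over $M$, with the following properties.*

1. *The projection of $S$ to $G$ has dimension $\dim G$.*
2. *The projection of $S$ to $H(K)$ is the intersection of all $M$-definable neighbourhoods of $1$ in some $M$-definable Kolchin closed subgroup $H_0$.*
3. *The kernel and the cokernel of $S$ have dimension zero. They are trivial if* (D) *holds.*

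*Proof.* Take $A,H,s,t,s',t'$ as in Proposition 2.6, and put $\alpha=(s,s')$ and $\beta=(t,t')$. After adding boxes to $A$, Lemma 1.4 makes $s$, $t$ and $st$ interdefinable over $A$ with real tuples $c_1,c_2,c_3$. Identify $s'$, $t'$ and $s't'$ with their coordinates in an affine open subset $U$ of $H$, defined over $k_A$. Put
$$a_1=(c_1,s'),\qquad a_2=(c_2,t'),\qquad a_3=(c_3,s't').$$
Enlarge $A$ inside its closure so that each $a_i$ is pure over $k=k_A$. By Lemma 2.2, the fields $k\langle a_i\rangle$ are pairwise linearly disjoint over $k$. Let $M$ be a small model containing all these data.

The tuples $a_1,a_2,a_3$ are interdefinable over $A$ with $\alpha,\beta,\alpha\beta$. By Lemma 3.1(1), the sets $\nu(a_i)$ correspond to type-definable subsets $N_i$ of $G\times H(K)$.

By Lemma 3.1(3) and (2), any point of $\nu(a_i)\times\nu(a_j)$, with $i\neq j$, extends to a point of $\nu(a_1,a_2,a_3)$. That point has the same type over $A$ as $(a_1,a_2,a_3)$. Therefore
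$$N_1N_2\subseteq N_3,\qquad N_1^{-1}N_3\subseteq N_2,\qquad N_3N_2^{-1}\subseteq N_1.$$
In particular, $xN_2=N_3$ for every $x\in N_1$.

Let $S$ be the group $\{x:xN_2=N_2\}$. We have just seen that $\alpha^{-1}N_1\subseteq S$. Conversely, if $x\in S$, then $\alpha x\beta\in\alpha N_2=N_3$, so $\alpha x\in N_1$. Thus $S=\alpha^{-1}N_1$, which is type-definable over $M$.

The projection of $S$ to $G$ is in definable bijection with $\nu(c_1)$, so it has dimension $\dim G$. This is (1).

If $(x,x')\in S$, then $(sx,s'x')\equiv_A(s,s')$, and so $\operatorname{cl}(M,x)=\operatorname{cl}(M,x')$. Hence the kernel and the cokernel have dimension zero. Under (D), both projections of $\nu(c_1,s')$ are injective by Lemma 3.1(4). This proves (3).

The projection of $S$ to $H(K)$ is $S_H=s'^{-1}\nu(s')$. Its Kolchin closure $H_0$ is a subgroup. It is definable and invariant over $M$, hence $M$-definable. The set $s'^{-1}V(s'/k)$ contains $S_H$ and is Kolchin closed in the affine neighbourhood $s'^{-1}U$ of $1$. So it contains $H_0\cap s'^{-1}U$. Intersecting with the $M$-definable neighbourhoods of $1$ gives (2). ∎

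The theorem applies to all the structures of Fact 1.2. Under (D), the valuation allows us to remove both type-definability and saturation.

**Corollary 3.3.** *Let $K$ be a closed $H$-field, for instance $\mathbb T$, or a model of $\mathrm{VFA}_0$. For every group $G$ interpretable in $K$, there are an algebraic group $H$ over $K$, a Kolchin closed subgroup $H_0\leq H(K)$, and a definable isomorphism from an open subgroup of $H_0$ onto a subgroup of $G$ of dimension $\dim G$.*

*Proof.* Suppose first that $K$ is saturated. The group $S$ of Theorem 3.2 is the graph of an injective homomorphism $f:S_H\to G$. By compactness, $f$ is the restriction of an $M$-definable map.

Choose affine coordinates $x_1,\dots,x_n$ on $H$ near $1$, defined over $M$ and vanishing at $1$. Let $U_\gamma$ be the set where $v(x_i)>\gamma$ for all $i$. The function
$$x_i(gh^{-1})-x_i(g)+x_i(h)$$
lies in the square of the maximal ideal of the local ring of $H\times H$ at $(1,1)$. It is thus a quadratic form in the $x_j(g)$ and $x_j(h)$, with coefficients bounded near $(1,1)$. It follows that $U_\gamma$ is a subgroup for all large $\gamma$.

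Now $S_H$ is the intersection of the sets $H_0\cap U_\gamma$ for $\gamma\in v(M^\times)$. By compactness, $f$ is an injective homomorphism on the subgroup $H_0\cap U_\gamma$ for some large $\gamma$. Its image contains $f(S_H)$, so it has dimension $\dim G$.

Once the formulas and the degrees of the equations are fixed, the conclusion is a first-order property of the parameters. For the dimension, this uses Remark 1.5. So the conclusion descends to any model over which $G$ is defined. ∎

**Remark 3.4.** As with any local theorem, nothing is asserted about groups of dimension zero. These include the groups interpretable in the residue field or in the value group.

## 4. Fields interpretable in Frobenius valued fields

For fields, we can describe the zero-dimensional case as well. Let $K_p$ be the completed algebraic closure of $\mathbb F_p((t))$, with $\sigma(x)=x^p$. It is uncountable, but has only countably many balls. We write $\mathbf k$ for the residue field and $\Gamma$ for the value group.

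Let $K$ now be a nonprincipal ultraproduct of the $K_p$. A set $X$ interpretable in $K$ is the ultraproduct of sets $X_p$, each interpretable in the *pure* valued field $K_p$. Statements about $X_p$ are meant for almost all $p$.

**Fact 4.1.**

1. *Every completion of $\mathrm{VFA}_0$ is the theory of such an ultraproduct. The sorts $\mathbf k$ and $\Gamma$ are stably embedded. The first is a pure model of $\mathrm{ACFA}_0$, which eliminates imaginaries, and the second is o-minimal* [7], [8, Section 2].
2. *An infinite field interpretable in an algebraically closed valued field is definably isomorphic to the valued field or to the residue field* [15].
3. *If $Y\subseteq\mathbf k^m$ is definable and infinite, and $Y_p$ is finite, then $p^{1/2}\leq|Y_p|\leq p^C$ for some constant $C$. This is a weak form of the twisted Lang–Weil estimates* [13, 21].
4. *A group definable in $\mathrm{ACFA}$ has a definable subgroup of finite index which admits a definable homomorphism with finite kernel to an algebraic group* [16].

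We also use the basic theory of algebraically closed valued fields [10]. A definable subset of $K_p$ is a finite union of Swiss cheeses. A definable function $K_p\to K_p$ is algebraic, and is continuous outside a finite set. The residue field is a stably embedded pure field, orthogonal to the value group.

The isomorphisms given by Fact 4.1(2) come with no bound on their complexity. We have to define them uniformly in $p$.

**Lemma 4.2.** *Let $F$ be a field interpretable in $K$. If $F_p$ is definably isomorphic to $K_p$, then $F$ is definably isomorphic to $K$.*

*Proof.* By Lemma 1.4 and compactness, there are definable functions $c:F\to K^m$ and $\theta$ such that every $e\in F$ equals $\theta(c(e),B)$ for some box $B$. The same holds in $K_p$. As $F_p$ is uncountable, $c(F_p)$ is infinite. So there is a definable map $f:F\to K$ such that $f_p$ has infinite image.

Identify $F_p$ with $K_p$. There is a nonzero polynomial $P(x,w)$ with $P(x,f_p(x))=0$ for all $x$. The image of $f_p$ contains a ball $B$ on which the leading coefficient of $P$ in $x$ has constant finite valuation. The set $Y=f_p^{-1}(B)$ is bounded. It is infinite, so it contains a ball. Hence the sets $a(Y-Y)$, for $a\in F_p^\times$, form a basis of neighbourhoods of $0$. The topology of $F_p$ is thus definable uniformly in $p$.

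On some ball, $f_p$ is a continuous branch of an irreducible plane curve which is neither horizontal nor vertical. Let $e$ and $e'$ be the inseparable degrees of its two projections. Choose a sufficiently general point $(x_0,f_p(x_0))$ of this branch, with local parameter $\tau$. Then $x-x_0$ is a unit times $\tau^e$, and $w-f_p(x_0)$ is a unit times $\tau^{e'}$. Since $e$ and $e'$ are powers of $p$, we get, for every $\lambda\in F_p$,
$$\lim_{h\to0}\frac{f_p(x_0+\lambda h)-f_p(x_0)}{f_p(x_0+h)-f_p(x_0)}=\lambda^{e'/e}.$$
The left side defines a field isomorphism $F_p\to K_p$, by a formula which does not depend on $p$. ∎

Call an interpretable set $X$ *residual* if $X_p$ embeds definably in a power of $\mathbf k_p$. The embedding and the power may depend on $p$.

The next notion is a form of co-analysability [11]. A set has *depth* $0$ if it has at most one point. It has depth at most $r+1$ if it admits a definable map to some $\mathbf k^m$ whose fibres all have depth at most $r$. It is *almost internal* if it admits a definable map to some $\mathbf k^m$ with finite fibres. These fibres then have bounded size, by saturation.

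**Remark 4.3.** Both notions pass to definable subsets, and almost internality passes to products.

They also pass to images. Let $\varphi:X\to Y$ be a definable surjection, and let $f:X\to\mathbf k^m$ be definable. By Fact 4.1(1), we may send $y\in Y$ to a code in $\mathbf k$ for $f(\varphi^{-1}(y))$. Each fibre of this new map is contained in the image under $\varphi$ of a fibre of $f$. This treats almost internality, and treats depth by induction.

Finally, suppose that $Y$ has depth at most $r$, and that the fibres of a definable map $X\to Y$ have depth at most $r'$. Induction on $r$ shows that $X$ has depth at most $r+r'$.

**Lemma 4.4.** *In any definable family of interpretable sets, the residual members have bounded depth.*

*Proof.* The members are quotients $X$ of sets $D\subseteq K^n$. We argue by induction on $n$.

Let $n=1$. In this proof, *balls* are open balls, closed balls, points and the whole field. A definable set $Z\subseteq K_p$ *fills* a ball $b$ if $b\setminus Z$ is covered by finitely many proper subballs of $b$.

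This condition is first-order, uniformly in $p$. For a point, it is membership. For an open ball or the whole field, one proper subball suffices. For a closed ball, the maximal open subballs contained in $Z$ form a finite or cofinite subset $W$ of an affine line over $\mathbf k_p$, and $W$ is cofinite exactly when $W-W=\mathbf k_p$.

No ball is a finite union of proper subballs. So disjoint sets never fill the same ball. Moreover, write a nonempty $Z$ as a finite union of Swiss cheeses. It fills their outer balls, and every ball it fills lies in one of these. Hence the maximal balls filled by $Z$ form a finite nonempty set.

Let $\mathcal B$ be the union of these sets, as $Z$ ranges over the classes making up $X$. It is definable in $K$ and maps definably onto $X$. Let $R\subseteq\Gamma$ consist of the finite radii of members of $\mathcal B$, together with the valuative distances between disjoint members.

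In $K_p$, each pair of classes contributes finitely many values to $R_p$. If $X$ is residual, orthogonality shows that $R_p$ is finite. Then $R$ has empty interior, so it is finite by o-minimality. Its size is bounded in the family.

Partition $\mathcal B$ according to the kind of ball and its radius. Each piece consists of pairwise disjoint balls. Suppose that a piece has at least two members. Choose $x_0$ in one of them, and choose $r$ such that $v(r)$ is the least distance between two members. The map $x\mapsto\operatorname{res}((x-x_0)/r)$ is constant on each member, so it induces a map from the piece to $\mathbf k$. Within its fibres, all distances exceed $v(r)$. Iterating, we see that $\mathcal B$ has depth at most $|R|+1$. So does $X$.

Now let $D\subseteq K^{n+1}$. For $x\in K$, let $X_x\subseteq X$ be the image of the fibre $D_x$. These sets are residual, so they have bounded depth by induction. Let $X'$ be the quotient of $K$ by the relation $X_x=X_{x'}$. It is residual, since a definable family of subsets of a power of $\mathbf k_p$ is coded in $\mathbf k_p$. So $X'$ has bounded depth. The set of pairs $(X_x,e)$ with $e\in X_x$ is fibred over $X'$ with fibres $X_x$, and it maps onto $X$. Remark 4.3 concludes the proof. ∎

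**Lemma 4.5.** *Let $F$ be an infinite field interpretable in $K$. If $F_p$ is finite, or is definably isomorphic to $\mathbf k_p$, then the set $F$ embeds definably in a power of $\mathbf k$.*

*Proof.* By Lemma 4.4, the set $F$ has finite depth.

Suppose first that $F_p\cong\mathbf k_p$. Pass to a fibre which is infinite in the factors, for as long as possible. We reach a definable set $Y\subseteq F$ and a definable map $f:Y\to\mathbf k^m$ such that $Y_p$ is infinite and $f_p$ has finite fibres. By strong minimality, $Y_p$ is cofinite in $F_p$. Extending $f$ by $0$ to $F$ keeps the fibres of $f_p$ finite.

Suppose next that $F_p$ is finite. Choosing a largest fibre in each factor, induction on the depth and Fact 4.1(3) give $|F_p|\leq p^C$ for some $C$. Passing to infinite fibres for as long as possible gives an infinite almost internal set $Y_0\subseteq F$. By Fact 4.1(3), we have $|Y_{0,p}|\geq p^{1/2}$.

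We use a familiar sum-product argument. If some $\xi\in F$ is not a ratio of two elements of $Y_j-Y_j$, put $Y_{j+1}=Y_j+\xi Y_j$. This set is almost internal, and $|Y_{j+1,p}|=|Y_{j,p}|^2$. The process must stop. At that stage $F$ is an image of a subset of $Y_j^4$, so it is almost internal. Fix a definable map $f:F\to\mathbf k^m$ with fibres of size at most some integer $N$.

In either case, we claim that there are $a_i,b_i\in F_p$ for which
$$x\longmapsto\big(f_p(a_ix+b_i)\big)_{i=1,2,3}$$
is injective. For $x\neq y$, the map $(a,b)\mapsto(ax+b,ay+b)$ is a bijection of $F_p^2$.

In the first case, the condition $f_p(ax+b)=f_p(ay+b)$ therefore defines a set of pairs $(a,b)$ of Morley rank $1$. The bad sextuples have rank at most $2+3<6$.

In the second case, this condition holds for a proportion at most $N/|F_p|$ of the pairs. The bad sextuples have proportion at most $|F_p|^2(N/|F_p|)^3<1$.

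This proves the claim, and the lemma follows by taking the ultraproduct. ∎

The next lemma is a standard consequence of Fact 4.1(4).

**Lemma 4.6.** *An infinite field $F$ definable in the difference field $\mathbf k$ is definably isomorphic to a subfield of $\mathbf k$.*

*Proof.* We first note the following.

$(\ast)$ *If $T\leq F^\times$ has finite index, then every nonzero $T$-invariant additive subgroup $W$ of $F$ equals $F$.*

Indeed, $W$ has finitely many multiples by elements of $F^\times$, and they cover $F$. By Neumann's lemma they have finite index. Their intersection is then a nonzero ideal.

Apply Fact 4.1(4) to $F\rtimes F^\times$. By $(\ast)$, the subgroup of finite index has the form $F\rtimes T$. The finite kernel meets $F$ trivially, again by $(\ast)$. So it centralises $F$, and is therefore trivial. We may thus regard $F\rtimes T$ as a subgroup of an algebraic group.

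Shrink $T$ so that its Zariski closure $\overline T$ is connected. The Zariski closure $\overline F$ is connected by $(\ast)$. Let $N$ be a maximal proper closed connected $\overline T$-invariant subgroup of $\overline F$. Then $F\cap N=0$ by $(\ast)$. So the commutative group $\overline T$ acts nontrivially on the $\overline T$-minimal group $\overline F/N$.

By Zilber's field theorem, $\overline F/N$ is a line over a field interpretable in the pure field $\mathbf k$, and $\overline T$ acts by scalars. By Poizat's theorem, that field is definably isomorphic to $\mathbf k$. We obtain a definable additive embedding $\iota:F\to\mathbf k$ with $\iota(1)=1$ and $\iota(tx)=\iota(t)\iota(x)$ for $t\in T$. By $(\ast)$, the set $T$ generates $F$ additively. So $\iota$ is multiplicative. ∎

**Theorem 4.7.** *Every infinite field interpretable in a model of $\mathrm{VFA}_0$ is definably isomorphic to the valued field $K$, to the residue field $\mathbf k$, or to $\{x\in\mathbf k:\sigma^n(x)=x\}$ for some $n\geq1$.*

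*Proof.* The conclusion depends only on the type of the parameters defining the field $F$. By Fact 4.1(1), we may therefore work in an ultraproduct of the $K_p$.

By Fact 4.1(2), the field $F_p$ is finite, or is definably isomorphic to $\mathbf k_p$ or to $K_p$. Lemma 4.2 treats the last case.

In the other cases, Lemma 4.5 and stable embeddedness make $F$ definable in the difference field $\mathbf k$. By Lemma 4.6, we may assume that $F$ is a subfield of $\mathbf k$. If $F_p$ is infinite, then it is cofinite in $\mathbf k_p$, and so $F=\mathbf k$. Otherwise $F_p=\mathbb F_{p^{n}}$, where $n$ is bounded by Fact 4.1(3). Then $n$ takes the same value for almost all $p$, and $F$ is the fixed field of $\sigma^n$. ∎
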